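# Bounded solutions of BSDEs with jumps by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Becherer's theorem on the existence, uniqueness and stability of bounded solutions of backward SDEs with finite jump activity. Adding a linear term to both sides of the equation makes the Picard map preserve an explicit bounded set, on which it is a contraction. The proof needs no truncation, no prior theory of Lipschitz BSDEs, no comparison theorem and no change of measure.

## 1. The theorem

We use the setting of [1]. A filtered probability space with horizon $T<\infty$ satisfies the usual conditions. It carries a $d$-dimensional Brownian motion $W$ and an integer-valued random measure $\mu$ on $[0,T]\times E$, where $E=\mathbb R^\ell\setminus\{0\}$. The compensator of $\mu$ is
$$\nu(dt,de)=\lambda_t(de)\,dt,\qquad \lambda_t(de)=\zeta(t,e)\,\lambda(de),$$
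with $\zeta$ predictable, $0\le\zeta\le c_\nu$ and $\lambda(E)<\infty$. Thus $\lambda_t(E)\le\Lambda:=c_\nu\lambda(E)$.

Write $\tilde\mu=\mu-\nu$ and $\mathbb E_\tau=\mathbb E[\,\cdot\mid\mathcal F_\tau]$. For $\theta=(y,z,u)\in\mathbb R\times\mathbb R^d\times L^0(\lambda)$ put
$$\|u\|_t^2=\int_E u^2\,d\lambda_t,\qquad |\theta|_t^2=y^2+|z|^2+\|u\|_t^2 .$$
Let $\mathcal L^2$ be the space of predictable pairs $(Z,U)$ with $\mathbb E\int_0^T(|Z_t|^2+\|U_t\|_t^2)\,dt<\infty$, and set
$$M^{Z,U}=\int Z\,dW+U*\tilde\mu .$$
As in [1], we assume the *representation property*: every square-integrable martingale starting at $0$ equals $M^{Z,U}$ for some $(Z,U)\in\mathcal L^2$.

A *bounded solution* for the data $(B,f)$ is a bounded adapted càdlàg process $Y$, together with $(Z,U)\in\mathcal L^2$, such that
$$dY_t=-f_t(\Theta_t)\,dt+dM^{Z,U}_t,\qquad Y_T=B. \tag{1}$$
Here and below, $\Theta_t:=(Y_{t-},Z_t,U_t)$. The generator has the form
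$$f_t(y,z,u)=\hat f_t(y,z,u)+\int_E g_t(u(e))\,\lambda_t(de),$$
with value $+\infty$ where this is not finitely defined. The functions $\hat f$ and $g$ are jointly measurable, with the predictable $\sigma$-field in $(\omega,t)$. They satisfy the following conditions for $P\otimes dt$-a.e. $(\omega,t)$, with deterministic constants.

- **(A1)** $|\hat f_t(y,z,u)|\le K_1+K_2|y|$, and
$$|\hat f_t(y,z,u)-\hat f_t(y',z',u')|\le K_0\big(|y-y'|+|z-z'|+\|u-u'\|_t\big).$$
- **(A2)** For every $r>0$, $g_t$ is Lipschitz on $[-r,r]$ with constant $G_r$.
- **(A3)** $g_t(x)\le -x$ for $x\le0$, and $g_t(x)\ge -x$ for $x\ge0$.

The main example is $g(x)=(e^{\alpha x}-1)/\alpha-x$ with $\alpha>0$.

**Theorem 1** (Becherer [1, Theorem 3.5]). *Let $B\in L^\infty(\mathcal F_T)$ and assume (A1)–(A3).*

*(i) Equation (1) has a unique bounded solution, and $U$ is bounded $P\otimes\nu$-a.e.*

*(ii) Let $(B',f')$ be other such data, with solution $(Y',Z',U')$, and write $\delta Y=Y-Y'$ and so on. For every stopping time $\tau\le T$,*
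$$\mathbb E_\tau\Big[\sup_{\tau\le t\le T}|\delta Y_t|^2+\int_\tau^T\big(|\delta Z_s|^2+\|\delta U_s\|_s^2\big)ds\Big]\le c\,\mathbb E_\tau\Big[|\delta B|^2+\int_\tau^T|\delta f_s(\Theta_s)|^2ds\Big]<\infty. \tag{2}$$
*The constant $c$ depends only on $T$ and on the Lipschitz constant of $f'$ in the range given by a common bound for $|Y|$ and $|Y'|$. In particular, with a constant of the same kind for $f$,*
$$\mathbb E_\tau\Big[\sup_{\tau\le t\le T}|Y_t|^2+\int_\tau^T\big(|Z_s|^2+\|U_s\|_s^2\big)ds\Big]\le c\,\mathbb E_\tau\Big[|B|^2+\int_\tau^T|f_s(0,0,0)|^2ds\Big]. \tag{3}$$

This is the main theorem of [1], on which its applications to utility maximization and indifference hedging rest. Estimates (2) and (3) are (3.5) and (3.6) there.

## 2. Previous proofs and what is new

**Previous proofs.** Becherer's proof has three layers.

1. It starts from the $L^2$ theory of globally Lipschitz BSDEs with jumps, due to Tang and Li [3] and Barles, Buckdahn and Pardoux [4]. The extension of their fixed-point proof to random $\zeta$ is left to the reader. The conditional stability estimate uses Gronwall's lemma and a conditional Fubini theorem proved in an appendix.
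2. It truncates the generator in $y$ and $y+u$, and solves the truncated equation.
3. It shows that the truncation is inactive. The solution is stopped when it re-enters the allowed range, and (A3) is used to cancel the overshoot at that time.

The shortest later treatment of finite activity that I know is by Becherer, Büttner and Kentia [2, §4.1]. It also truncates and invokes the Lipschitz theory. Its $L^\infty$ bound comes from a comparison theorem in the style of Royer [5], proved by linearization and Girsanov's theorem. This allows linear growth in $z$. However, it requires slopes at least $-1$ in the jump variable, which Theorem 1 does not assume.

Other work, such as [6, 7, 8], reaches quadratic growth in $z$ under different structure conditions, using monotone approximation or BMO methods.

**What is new.** We prove all of Theorem 1 with one contraction, applied to the original generator. The contraction argument is the kind already needed for layer 1. Layers 2 and 3 are replaced by the pointwise inequality
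$$|f_t(y,z,u)+ay|\le(a+K)\,r\qquad\text{when }|y|\le r\text{ and }|y+u|\le r,$$
for suitable constants $a$ and $K$. It makes every Picard iterate obey the same explicit bound. A single energy estimate then gives contraction, stability and uniqueness, without Gronwall's lemma or conditional Fubini.

The proof also shows that the slope $-1$ in (A3) can be replaced by any negative slope, and that the theorem extends to systems (Section 4).

**Credit for the ingredients.** Adding a linear term before iterating is classical for semilinear parabolic equations [9]. Lemma 1 is a jump analogue of an inequality used by Du, Ju, Li and Qiao [10, §2.1]. To my knowledge this device has not been applied to Theorem 1 before. Lemma 2 is the usual transfer of a bound from $\mu$ to $\nu$, as in [1, 6]. Lemma 3 is the usual weighted energy estimate, as in [11]. All three are proved below.

## 3. Proof of Theorem 1

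We use Itô's product rule, Doob's $L^2$ inequality, Banach's fixed-point theorem and two basic facts about random measures [12, §§I.4, II.1].

- **(F1)** $\mathbb E[H*\mu_T]=\mathbb E[H*\nu_T]$ for every predictable $H\ge0$.
- **(F2)** For $(Z,U)\in\mathcal L^2$, the process $M=M^{Z,U}$ is a square-integrable martingale. It has $\Delta M_t=U_t(e)$ at every atom $(t,e)$ of $\mu$, and $[M]_t-\int_0^t(|Z_s|^2+\|U_s\|_s^2)\,ds$ is a martingale.

Statements about $f_t$ and $\Theta_t$ are understood $P\otimes dt$-a.e.

### 3.1 The generator

Think of $y$ and $y+u$ as the values before and after a jump, and define
$$D_t(r)=\{(y,z,u):\ |y|\le r,\ \ |y+u|\le r\ \ \lambda_t\text{-a.e.}\}.$$
We need only two properties of $f$. For every $r\ge1$:

- **(L)** $f_t$ is finite on $D_t(r)$, and there $|f_t(\theta)-f_t(\theta')|\le L_r|\theta-\theta'|_t$ with a constant $L_r\ge1$.
- **(G)** For $\theta\in D_t(r)$, we have $f_t(\theta)\le Kr$ if $y=r$, and $f_t(\theta)\ge-Kr$ if $y=-r$. The constant $K\ge0$ does not depend on $r$.

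To check (L), note that $|u|\le2r$ on $D_t(r)$, and that $g_t(0)=0$ by (A3). So (A1), (A2) and Cauchy–Schwarz give (L) with $L_r=1+\sqrt3K_0+\sqrt\Lambda\,G_{2r}$.

To check (G), let $y=r$. Then $-2r\le u\le0$, so $g_t(u)\le2r$ by (A3). Hence $f_t(\theta)\le K_1+K_2r+2\Lambda r$. The case $y=-r$ is symmetric. Thus (G) holds with $K=K_1+K_2+2\Lambda$.

**Lemma 1.** *Let $1\le r\le R$ and $a=L_R\sqrt{1+\Lambda}$. Then*
$$|f_t(\theta)+ay|\le(a+K)\,r\qquad\text{for all }\theta=(y,z,u)\in D_t(r).$$
*In particular, $f_t$ is bounded on $D_t(r)$, uniformly in $(\omega,t)$.*

*Proof.* Raise $y$ to $r$ while keeping $y+u$ fixed. The resulting point $\bar\theta=(r,z,y+u-r)$ lies in $D_t(r)\subset D_t(R)$, and $|\theta-\bar\theta|_t\le\sqrt{1+\Lambda}\,(r-y)$. By (L) and (G),
$$f_t(\theta)\le f_t(\bar\theta)+a(r-y)\le Kr+a(r-y).$$
Lowering $y$ to $-r$ in the same way gives $f_t(\theta)\ge-Kr-a(r+y)$. ∎

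### 3.2 Two linear facts

In both lemmas, $Y$ is adapted and càdlàg, $(Z,U)\in\mathcal L^2$ and $M=M^{Z,U}$.

**Lemma 2.** *Suppose that $Y-M$ is continuous and that $|Y_t|\le b(t)$ for all $t$, where $b$ is deterministic and continuous. Then $\Theta_t\in D_t(b(t))$.*

*Proof.* Taking left limits gives $|Y_{t-}|\le b(t)$. At an atom $(t,e)$ of $\mu$ we have $Y_{t-}+U_t(e)=Y_t$. So the predictable set $\{|Y_{t-}+U_t(e)|>b(t)\}$ is a.s. $\mu$-null. By (F1) it is $P\otimes\nu$-null. ∎

**Lemma 3.** *Suppose that $dY_t=(aY_t-\phi_t)\,dt+dM_t$, with $a\ge0$ and with $Y$ and $\phi$ bounded. Let $\varepsilon>0$ and $\beta=1+1/\varepsilon$. Then, for every stopping time $\tau\le T$,*
$$\mathbb E_\tau\int_\tau^Te^{\beta s}|\Theta_s|_s^2\,ds\le\mathbb E_\tau\Big[e^{\beta T}Y_T^2+\varepsilon\int_\tau^Te^{\beta s}\phi_s^2\,ds\Big].$$

*Proof.* The product rule gives
$$d(e^{\beta s}Y_s^2)=e^{\beta s}\Big\{\big((\beta+2a)Y_s^2-2Y_s\phi_s\big)\,ds+d[M]_s+2Y_{s-}\,dM_s\Big\}.$$
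Since $2Y\phi\le Y^2/\varepsilon+\varepsilon\phi^2$, the coefficient of $ds$ inside the braces is at least $Y_s^2-\varepsilon\phi_s^2$. The $dM$ term is a martingale because $Y$ is bounded. Integrate over $(\tau,T]$, apply $\mathbb E_\tau$ using (F2), and drop the term $e^{\beta\tau}Y_\tau^2\ge0$. ∎

### 3.3 Existence

Set
$$b(t)=\max(1,\|B\|_\infty)\,e^{K(T-t)},\qquad R=b(0),\qquad a=L_R\sqrt{1+\Lambda},$$
and let
$$\mathcal C=\{\phi\text{ predictable}:\ |\phi_t|\le(a+K)\,b(t)\quad P\otimes dt\text{-a.e.}\}.$$
For every $\beta$, this set is nonempty and complete in the norm $\|\phi\|_\beta=\big(\mathbb E\int_0^Te^{\beta t}\phi_t^2\,dt\big)^{1/2}$.

Given $\phi\in\mathcal C$, let $Y$ be the càdlàg version of
$$Y_t=\mathbb E_t\Big[e^{-a(T-t)}B+\int_t^Te^{-a(s-t)}\phi_s\,ds\Big]. \tag{4}$$
Then $N_t=e^{-at}Y_t+\int_0^te^{-as}\phi_s\,ds$ is a bounded martingale. The representation property gives $\int e^{at}dN_t=M^{Z,U}$ for a pair $(Z,U)\in\mathcal L^2$, which is unique by (F2). Hence
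$$dY_t=(aY_t-\phi_t)\,dt+dM_t^{Z,U},\qquad Y_T=B. \tag{5}$$
Define the predictable process
$$\Phi(\phi)_t=f_t(\Theta_t)+aY_{t-}.$$

*The map $\Phi$ sends $\mathcal C$ into $\mathcal C$.* Since $\frac{d}{ds}\big(e^{-as}b(s)\big)=-(a+K)e^{-as}b(s)$, formula (4) gives
$$|Y_t|\le e^{-a(T-t)}b(T)+\int_t^Te^{-a(s-t)}(a+K)\,b(s)\,ds=b(t). \tag{6}$$
By right-continuity, this holds a.s. for all $t$ at once. Lemma 2 yields $\Theta_t\in D_t(b(t))$. Lemma 1 with $r=b(t)$ then yields $|\Phi(\phi)_t|\le(a+K)\,b(t)$.

*The map $\Phi$ is a contraction.* Take $\varepsilon=1/(4(L_R+a)^2)$ and $\beta=1+1/\varepsilon$. For $\phi,\phi'\in\mathcal C$, the corresponding $\Theta_t$ and $\Theta'_t$ both lie in $D_t(R)$. Apply (L), and then Lemma 3 with $\tau=0$ to $Y-Y'$, whose terminal value is $0$:
$$\|\Phi(\phi)-\Phi(\phi')\|_\beta^2\le(L_R+a)^2\,\mathbb E\int_0^Te^{\beta t}|\Theta_t-\Theta_t'|_t^2\,dt\le\tfrac14\|\phi-\phi'\|_\beta^2 .$$

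So $\Phi$ has a fixed point. At the fixed point, (5) is exactly (1), because $Y_t=Y_{t-}$ for a.e. $t$. This solution has $|Y|\le R$ by (6). It has $|U|\le2R$ $P\otimes\nu$-a.e. because $\Theta_t\in D_t(R)$.

### 3.4 Stability and uniqueness

Take *any* bounded solutions for the data $(B,f)$ and $(B',f')$. Choose $\rho\ge1$ with $|Y|,|Y'|\le\rho$, and let $L$ be the constant in (L) for $f'$ on $D_t(\rho)$. By Lemma 2, both $\Theta_t$ and $\Theta'_t$ lie in $D_t(\rho)$. By Lemma 1, the processes
$$h_t=\delta f_t(\Theta_t),\qquad \phi_t=f_t(\Theta_t)-f'_t(\Theta'_t)$$
are therefore bounded. By (L),
$$\phi_t^2\le2h_t^2+2L^2|\delta\Theta_t|_t^2. \tag{7}$$

Take $\varepsilon=1/(4L^2)$ and $\beta=1+4L^2$, and define the a.s. finite quantities
$$I=\mathbb E_\tau\int_\tau^Te^{\beta s}|\delta\Theta_s|_s^2\,ds,\qquad Q=\mathbb E_\tau\Big[|\delta B|^2+\int_\tau^Th_s^2\,ds\Big].$$
Apply Lemma 3 to $\delta Y$ with $a=0$. By (7) and $2\varepsilon\le1$, it gives $I\le e^{\beta T}Q+I/2$. Thus
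$$I\le2e^{\beta T}Q. \tag{8}$$

Next, $\delta Y_t=\mathbb E_t[\delta B+\int_t^T\phi_s\,ds]$. So for $t\ge\tau$ we have $|\delta Y_t|\le\mathbb E_tX$, where $X=|\delta B|+\int_\tau^T|\phi_s|\,ds$. Doob's inequality conditionally on $\mathcal F_\tau$, Cauchy–Schwarz and (7) give
$$\mathbb E_\tau\sup_{\tau\le t\le T}|\delta Y_t|^2\le4\,\mathbb E_\tau X^2\le8\,\mathbb E_\tau\Big[|\delta B|^2+T\int_\tau^T\phi_s^2\,ds\Big]\le(8+16T)\,Q+16TL^2I .$$
Together with (8), this proves (2) with
$$c=8+16T+2(1+16TL^2)\,e^{(1+4L^2)T}.$$

For equal data and $\tau=0$ we have $Q=0$, which proves uniqueness. To obtain (3), apply (2) with the zero data and their zero solution in the unprimed role, and with $(B,f)$ in the primed role. This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 What the same proof gives

**Theorem 2.** *The conclusions of Theorem 1 hold for every measurable generator satisfying (L) and (G). They also hold for $\mathbb R^k$-valued equations, if $D_t(r)$ is defined with the maximum norm and (G) is read as follows: for each $i$, $\pm f_t^i(\theta)\le Kr$ whenever $\theta\in D_t(r)$ and $y^i=\pm r$.*

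*Proof.* Section 3 used (A1)–(A3) only to verify (L) and (G). For systems, prove Lemma 1 for the $i$th coordinate by changing only $y^i$ and $u^i$. Use the maximum norm in Lemma 2 and in the definitions of $b$ and $\mathcal C$. Sum Lemma 3 over the coordinates, and use Euclidean norms in all $L^2$ estimates. The rest is unchanged. ∎

For example, (A3) can be weakened to
$$g_t(x)\le\gamma(1+|x|)\ \text{ for }x\le0,\qquad g_t(x)\ge-\gamma(1+|x|)\ \text{ for }x\ge0,$$
for any constant $\gamma\ge0$. Then $|g_t(0)|\le\gamma$, so (L) holds as before, and (G) holds with $K=K_1+K_2+3\gamma\Lambda$. This covers $g(x)=e^x-1-3x$, which violates both (A3) and the slope condition of [2, 5].

### 4.2 The sharper bound on $Y$

Under (A3), the bound (6) does not depend on $g$. It is therefore uniform in the risk aversion $\alpha$, as the proof of [1, Theorem 4.6] requires.

Becherer's proof also produces a smaller bound [1, (3.12)], which is not part of his statement:
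$$|Y_t|\le\|B\|_\infty e^{K_2(T-t)}+K_1\int_0^{T-t}e^{K_2s}\,ds. \tag{9}$$
Here the exact slope $-1$ in (A3) is used. The bound can be recovered by an exponential transform.

*Proof of (9).* Define the nonincreasing functions
$$m(t)=\Big\|\sup_{s\ge t}|Y_s|\Big\|_\infty,\qquad q(t)=\|B\|_\infty+\int_t^T\big(K_1+K_2m(s)\big)\,ds .$$
By (A2) and (A3), $x+g_t(x)\le Cx^+$ on $[-2R,2R]$, where $C=1+G_{2R}$. Put $\kappa=\sup_{x\in\mathbb R}(1+Cx^+-e^x)$, which is finite and positive.

For $p>0$ let $V_t=e^{p(Y_t-q(t))}$. By Itô's formula and (A1), the drift of $V$ is at least
$$V_{t-}\int_E\Big(e^{pU_t}-1-p\big(U_t+g_t(U_t)\big)\Big)\,d\lambda_t\ \ge\ -\kappa\Lambda V_{t-}.$$
So $e^{\kappa\Lambda t}V_t$ is a bounded submartingale. Since $V_T\le1$, we obtain $V_t\le e^{\kappa\Lambda T}$ for every $p$. Letting $p\to\infty$ gives $Y_t\le q(t)$.

The triple $(-Y,-Z,-U)$ solves the equation with data $(-B,-f_t(-\theta))$, which satisfy the same assumptions. Hence $|Y_t|\le q(t)$, and so $m\le q$. Gronwall's lemma now gives (9). ∎

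### 4.3 The constant in (2)

In [1], the constant $c$ depends on the size of the data through the truncation level. Here it does so through $\rho$. Some such dependence is unavoidable.

Let $\mu$ be the jump measure of a Poisson process $\Pi$ independent of $W$. Take $f=f'$ with $\hat f=0$ and $g(x)=e^x-1-x$. Let $B'=0$ and $B=n\mathbf 1_A$, where $A=\{\Pi_T=j\}$. Then $Y'=0$, and Itô's formula shows that $Y_t=\log\mathbb E_te^B$.

Thus $Y_0\ge n+\log P(A)$, while (2) gives $Y_0^2\le c\,n^2P(A)$. If $c$ were independent of $B$, letting $n\to\infty$ would give $c\ge1/P(A)$ for every $j$, which is impossible.
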